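# Optimal Group Mutual Exclusion for Cache-Coherent Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

In *group mutual exclusion* (GME), processes request sessions, and only processes that request the same session may be in the critical section together. The hard requirement is *concurrent entering*: a process that faces no conflicting request must get in without waiting, even if other processes of its session stall. For N processes in the cache-coherent model, the best known algorithms with this property make O(N) remote memory references (RMRs) per passage using reads and writes, and O(log N) using stronger primitives. We present an algorithm that makes O(log N) RMRs using only reads and writes, which is optimal. With fetch-and-add, the same algorithm makes O(1) RMRs, which answers a question of Bhatt and Huang. Both bounds are worst-case and independent of the number of sessions. The algorithm is starvation-free and satisfies bounded exit, first-come-first-served, first-in-first-enabled, and strong concurrent entering.

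## 1 Introduction

Group mutual exclusion, introduced by Joung [20], generalizes both mutual exclusion and the readers–writers problem. It models a resource that can be shared by any number of users who want it in the same mode. For example, a parallel stack may admit many pushes or many pops, but not both at once [7]. The standard cost measure is the number of *remote memory references*, the accesses that a processor cannot serve from its cache.

We want a GME algorithm to meet three goals:

1. (*Concurrency*) A process waits only when there is a conflicting request, and never waits in order to leave.
2. (*Fairness*) Nobody starves, and conflicting requests are served in order of arrival.
3. (*Low traffic*) A passage costs no more RMRs, asymptotically, than ordinary mutual exclusion with the same primitives.

Ordinary mutual exclusion costs Θ(log N) RMRs with reads and writes [5, 25] and O(1) with fetch-and-add [2]. We know of no GME algorithm that meets the first and third goals together in either setting. With reads and writes, the best bound is O(N) [9, 15]. With stronger primitives it is O(log N), due to Bhatt and Huang [6], who asked whether fetch-and-add makes a constant possible in the cache-coherent model. The obstacle is the first goal, which rules out the unconditional use of a lock for bookkeeping.

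We meet all three goals in both settings (Theorem 10). Two ideas are involved.

The first is that the algorithm never needs an exact count of the processes in a region of code. A one-sided test suffices: it may report that the region is occupied while somebody is still leaving, but it must be exact once everybody has left. Exact wait-free counters need Ω(N) steps with reads and writes [19]. We implement the one-sided test in O(log N) steps.

The second is that locks are harmless while two conflicting processes are both waiting, because every process conflicts with at least one of the two. Our algorithm uses locks only after it has detected a conflict. It then keeps a conflicting pair out of the critical section until all the resulting lock traffic is over.

Section 2 specifies the problem and Section 3 reviews earlier work. Section 4 gives the algorithm. Section 5 states its central invariant, the *Witness Lemma*, from which Section 6 derives the main results. Section 7 lists remaining questions. The longer proofs are in the Appendix.

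## 2 Preliminaries

There are N ≥ 2 asynchronous processes. Sessions are numbered 1, …, M, and a shared variable holds O(log N + log M) bits. A *step* is an atomic read or write of a shared variable or, where stated, a fetch-and-add (FAA). Local computation is free. Invocations and responses of procedures are treated as separate events.

In the *cache-coherent* (CC) model, every write and every FAA is an RMR. A read is an RMR unless the process has already read the variable since the last write or FAA on it.

A *passage* of a process has a session and consists of an entry section, the critical section (CS), and an exit section. The passage is *active* from its beginning to its end. The entry section consists of a *doorway*, which takes a bounded number of steps, and a *waiting room*. "Bounded" always means bounded by a function of N.

Two passages *conflict* if their sessions differ. Passage x *precedes* y if x finishes its doorway before y begins. An execution is *fair* if every active passage keeps taking steps and eventually leaves the CS once it is there.

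We use the specification of Hadzilacos [14] and of Jayanti, Petrovic and Tan [18].

- **P1 (Mutual exclusion).** Conflicting passages are never in the CS together.
- **P2 (Starvation freedom).** In a fair execution, every passage enters the CS.
- **P3 (Bounded exit).** The exit section takes a bounded number of steps.
- **P4 (Concurrent entering).** A passage in its entry section enters the CS within a bounded number of its own steps, provided no conflicting passage is active meanwhile.
- **P5 (First-come-first-served, FCFS).** If x precedes y and they conflict, then y does not enter the CS before x.
- **P6 (First-in-first-enabled).** If x precedes y, they have the same session, and y enters the CS first, then x enters within a bounded number of its own further steps.
- **P7 (Strong concurrent entering).** If at some time x has finished its doorway and precedes every active conflicting passage, then x enters the CS within a bounded number of its own further steps.

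A *lock* is an ordinary mutual exclusion algorithm in which every acquisition and release finishes, provided that processes keep taking steps and every holder eventually starts to release. An *FCFS lock* has a bounded doorway and satisfies P5 with all passages regarded as conflicting. We use four published results about the CC model.

- With reads and writes, there is an FCFS lock that makes O(log N) RMRs per passage (Danek and Golab [8]).
- With reads and writes, there is a lock that makes O(log N) RMRs per passage and whose release takes O(log N) steps (Yang and Anderson [25]).
- With FAA, there is an FCFS lock that makes O(1) RMRs per passage and whose doorway and release take O(1) steps (Anderson [2]).
- Every deterministic lock that uses only reads and writes makes Ω(log N) RMRs in some passage (Attiya, Hendler and Woelfel [5]).

## 3 Related Work

**Reads and Writes.** Keane and Moir [21] build GME around a single lock. This gives O(log N) RMRs, but a stalled process can block others of its own session, so P3 and P4 fail. Hadzilacos [14] made P4 precise and gave an FCFS algorithm. Properties P6 and P7 are from [18]. Danek and Hadzilacos [9] achieve O(N) RMRs, and He, Gopalakrishnan and Gafni [15] achieve O(N) RMRs with linear space and bounded registers.

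Comparison primitives can be simulated by reads and writes with O(1) RMRs [13]. The simulation involves waiting, so it does not preserve P3 or P4.

**Stronger Primitives.** Bhatt and Huang [6] use LL/SC to obtain O(min(log N, k)) RMRs, where k is the point contention. Aravind and Hesselink [3] give a fetch-and-increment algorithm as a partial answer to their question. The algorithm of Gokhale and Mittal [12] takes O(1) steps in the absence of conflicts, but its worst-case bound is O(N) RMRs. Maor and Taubenfeld [22] obtain O(1) RMRs with swap and compare-and-swap, under weaker, group-wise forms of P3 and P4. Our FAA algorithm has constant cost under the original forms.

**Lower Bounds.** In the distributed shared memory model, P1–P4 force Ω(N) RMRs whatever the primitives [9]. Our results are therefore necessarily specific to the CC model. Hendler [16] proves RMR trade-offs for readers–writers locks built from reads, writes and compare-and-swap.

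**Techniques.** Our indicators are a non-linearizable relative of the scalable nonzero indicators of Ellen, Lev, Luchangco and Moir [10]. They refresh a tree from the bottom up, as Jayanti's f-arrays [17] do. Both of those constructions use primitives stronger than reads and writes.

Our detector is a long-lived relative of the conflict detectors of Aspnes and Ellen [4], arranged as a tournament tree. Its FAA version uses a sum-of-squares test from data streams [11]. Queues of requests grouped by session appear in [12, 22], and waiting for a region to drain is the grace period of read-copy update [23]. We bound memory with hazard pointers [24], scanned incrementally as in [1].

## 4 A Layered Algorithm

The algorithm is written in terms of three kinds of shared object. We specify these objects, give the algorithm, and then implement the objects for each set of primitives.

### 4.1 Overview

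Passages are *placed* in a queue of *groups*. The members of a group share a session, and they enter the CS once the previous group has left. A passage joins the last group if the sessions agree, and otherwise appends a new group. Passages of one session can do this concurrently without a lock, because they all write the same value.

A *detector* tests, without waiting, whether a conflicting passage is being placed at the same time. A passage that encounters a conflict becomes *slow*. So does a passage that finds a slow one ahead of it. Slow passages that have not yet been placed are placed under an FCFS lock.

This alone would violate P4. The conflicting passages might all finish, leaving passages of one session queued on the lock behind a stalled one. Slow passages therefore wait at a *gate*, which is opened by the last of them to finish its work under the locks.

### 4.2 Shared Objects

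**Cells.** A cell holds a *current mark*. A mark has a label and is *live* until it is *erased*, which is permanent. The initial mark is erased. The *value* of the cell is the label of its current mark if that mark is live, and ⊥ otherwise. There are five operations.

- `post(s)` makes a new live mark with label s current, at one instant during the call.
- `get()` returns the value of the cell at some instant during the call.
- `link()` *attaches* the caller to a mark that is current at some instant during the call. If a post takes effect during the call, it may instead attach the caller to nothing. The attachment lasts until the caller next invokes `link` on this cell.
- `erase()` erases the attached mark, if any.
- `wait()` spins until the attached mark is erased.

**Lemma 1.** *A cell for m processes can be implemented from O(m²) read/write variables. The operation `wait` makes O(1) RMRs, and returns within O(1) steps once the mark is erased. The other operations take O(1) steps.*

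Each of the next two objects has an opening and a closing operation, which every process calls alternately. Such a pair of calls is a *visit*. A visit is *engaged* from the invocation of the first call to the response of the second. It is *present* from the response of the first call to the invocation of the second.

**Indicators.** An indicator has operations `arrive()` and `depart()`, and a cell `out` that is posted to only during calls of `arrive`. We write `empty()` for the test `out.get() = ⊥`. We require:

- **I1.** While some visit is present, the value of `out` is not ⊥.
- **I2.** Suppose that at time τ₀ the value of `out` is ⊥ and no `arrive` is in progress. If the value is not ⊥ at a later time τ, then some visit that began after τ₀ is engaged at τ.

Unless we say otherwise, I2 is applied with τ₀ = 0.

**Detectors.** A detector has operations `enter(s)` and `leave(s)`, where s is the session of the visit. Both return a Boolean, and `leave` is called whatever `enter` returned. A visit is *admitted* if its `enter` returns true. We require:

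- **D1.** Two conflicting admitted visits are never present together.
- **D2.** Suppose x's `enter` returns false. Then some conflicting visit y is engaged at an instant during that call, and y's `leave` can return true only after x has invoked `leave`.
- **D3.** Suppose x is admitted and its `leave` returns false. Then some conflicting visit y is engaged at an instant when x is engaged, and y's `enter` can return true only after x has invoked `leave`.

### 4.3 The Algorithm

The algorithm uses:

- indicators `Door`, `Slow` and `G[0]`, …, `G[N]`;
- a detector `T`;
- cells `Gate`, `Bell[1]` and `Bell[2]`;
- a variable `Tail`, initially (0, ⊥);
- an FCFS lock `L1`, and a lock `L2` with bounded release.

A passage with session s runs the code below. The variables `early`, `fast`, `g` and `s'` are local. Conjunctions are evaluated from left to right and stop at the first false operand.

```
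Doorway
 1  Door.arrive()
 2  early := T.enter(s) and Slow.empty()
 3  if early then Place() else Slow.arrive()
 4  fast := T.leave(s) and early and Slow.empty()
 5  if early and not fast then Slow.arrive()
 6  if not fast then execute the doorway of L1
 7  Door.depart()
 8  for i = 1, 2: { Bell[i].link(); if Door.empty() then Bell[i].erase() }

Waiting room
 9  if not fast then
10      finish acquiring L1
11          Drain(1); if not early then Place()
12      release L1
13      acquire L2
14          if Gate.get() = ⊥ then Gate.post(1)
15          Gate.link()
16          Slow.depart(); Drain(2)
17          if Slow.empty() then Gate.erase()
18      release L2
19      Gate.wait()
20  G[g-1].out.link(); G[g-1].out.wait()

Critical section

Exit section
21  G[g].depart()

Place():   (g, s') := Tail
           if s' ≠ s then { g := g+1; Tail := (g, s) }
           G[g].arrive()

Drain(i):  Bell[i].post(1); Bell[i].link()
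           if not Door.empty() then Bell[i].wait()
```

The code keeps g modulo N+1. Since g serves only to index `G`, the analysis treats it as an unbounded integer and reduces only the index. A passage becomes a *member of group g* when it reads or writes (g, s) in `Tail`, where s is its own session. Group g is *created* by the first write of the number g.

The calls to `T` and to `Slow.empty` in lines 2 and 4 are the *tests*. In a given execution, a passage is *slow* if one of its tests returns false, and *fast* if it sets `fast` to true. It is *early* if it sets `early` to true. Every fast passage is early, and every passage that finishes its doorway is either fast or slow.

### 4.4 Implementation with Reads and Writes

Take a complete binary tree of height h = ⌈log₂ N⌉ with a cell at every node, and give each process its own leaf. Let v₀, …, v_h be the path from that leaf to the root, and let sib(v) be the sibling of v.

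```
Climb(s):  for i = 0..h:
               v_i.post(s)
               if i < h and sib(v_i).get() ∉ {⊥, s} then return false
           return true

Clean(s):  for i = 0..h:
               v_i.link()
               if v_i.get() = s and c.get() ≠ s for every child c of v_i
                   then v_i.erase()

Scan(s):   return whether sib(v_i).get() ∈ {⊥, s} for all i < h
```

For an indicator, `arrive` is `Climb(1)`, `depart` is `Clean(1)`, and `out` is the root. Here `Climb` always reaches the root, since there is only one label. For a detector, `enter(s)` is `Climb(s)`, and `leave(s)` runs `Clean(s)` and then returns `Scan(s)`.

`Clean` visits every level, even if `Climb` stopped early, and it never retries. Whenever it leaves a mark with its own label standing, some other visit is still due to examine that node.

**Lemma 2.** *These procedures implement an indicator and a detector. Each operation takes O(log N) steps, and each object uses O(N²) variables.*

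### 4.5 Implementation with Fetch-and-Add

An indicator consists of a counter C, initially 0, and the cell `out`.

```
arrive():  FAA(C, 1);  out.post(1)
depart():  FAA(C, -1); out.link(); if C = 0 then out.erase()
```

A detector is a single variable S, initially 0. Let B = NM + 1 and code(s) = 1 + sB + s²B². The operation `enter(s)` adds code(s) to S, and `leave(s)` subtracts it.

The value returned by either FAA encodes the number n of visits currently counted, the sum Σ₁ of their sessions, and the sum Σ₂ of the squares of their sessions. Both operations return true exactly when Σ₂ − 2sΣ₁ + ns² = 0. The left side is the sum of (s′ − s)² over the counted sessions s′, so it vanishes exactly when all of them equal s.

**Lemma 3.** *These procedures implement an indicator and a detector. Each operation takes O(1) steps, and each object uses O(N²) variables.*

## 5 Witness Lemma

A slow passage may wait for locks held by passages of its own session. This is compatible with P4 and P7 only if a conflicting passage stays active for the whole wait. We now show that one does.

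Fix an execution. A *closer* is a passage whose call of `Slow.empty` in line 17 returns true. The closers are ordered by `L2`. Every completed `Drain` contains an instant at which no passage is present in `Door` (Lemma 13). Let τ_j be such an instant in the `Drain(2)` of the j-th closer. Put τ₀ = 0, and put τ_j = ∞ if there is no j-th closer.

A passage's presence in `Door` lies within a single interval (τ_{j−1}, τ_j). We call j the *era* of the passage. Era j *ends* when the j-th closer erases in line 17.

**Lemma 4.** *Let x be a slow passage of era j.*

*(a) If τ_j < ∞, then x finishes `Slow.depart` before τ_j.*

*(b) Passage x does not pass line 19 before era j ends. Once era j has ended, x has finished `Place`, and it passes line 19 within a bounded number of its own steps.*

**Lemma 5 (Witness Lemma).** *If era j has a slow passage, then there are two conflicting passages a and b such that:*

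- *both finish line 1 before any test by a passage of era j returns false; and*
- *neither enters the CS before era j ends.*

We call a and b the *witnesses* of era j. They also hold back newcomers, including those that never become slow.

**Lemma 6.** *If a slow passage x of era j precedes y, then y does not enter the CS before era j ends.*

## 6 Group Mutual Exclusion

The first three theorems hold for any implementation of the objects in which all operations other than `wait` take a bounded number of steps and `wait` behaves as in Lemma 1.

**Theorem 7 (Safety).** *The algorithm satisfies P1 and P5.*

**Theorem 8 (Liveness).** *The algorithm satisfies P2 and P3.*

**Theorem 9 (Concurrency).** *The algorithm satisfies P4, P6 and P7.*

**Theorem 10 (Main Theorem).** *In the CC model, there are deterministic algorithms that satisfy P1–P7 and have the following worst-case costs per passage:*

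*(a) O(log N) RMRs, using only reads and writes. This is optimal whenever M ≥ N.*

*(b) O(1) RMRs, using reads, writes and FAA.*

*Apart from two locks, each algorithm uses O(N³) variables of O(log N + log M) bits.*

*Proof.* For (a), use Lemmas 1 and 2, with the lock of [8] as `L1` and the lock of [25] as `L2`. For (b), use Lemmas 1 and 3, with the lock of [2] in both roles. Theorems 7–9 give P1–P7.

A passage goes through each lock at most once. Otherwise it makes O(1) calls on cells, indicators and the detector, and O(1) accesses to `Tail`. This gives the RMR bounds. There are O(N) objects, each with O(N²) variables.

If every process always requests its own session, then a GME algorithm is a lock. The lower bound of [5] therefore applies to (a). ∎

Giving all readers one session and each writer its own session turns (a) into a fair readers–writers lock. It uses only reads and writes, has concurrent entering, and makes O(log N) RMRs per passage.

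## 7 Conclusion and Future Work

In the CC model, GME with properties P1–P7 has the same RMR complexity as ordinary mutual exclusion: Θ(log N) with reads and writes, and Θ(1) with fetch-and-add. The three goals of Section 1 are met as follows:

1. *Concurrency.* Locks are used only while two conflicting witnesses are waiting.
2. *Fairness.* The order of the groups respects the order of the doorways.
3. *Low traffic.* A passage performs a constant number of operations on locks and one-sided tests.

We have not optimized space. It would be interesting to reduce O(N³) to O(N), which the algorithm of [15] achieves at linear RMR cost. It would also be useful to make the read/write algorithm adaptive to contention. Finally, our lower bound argument needs N sessions, so it leaves open the exact read/write complexity for a constant number of sessions.

## A Appendix

### A.1 Shared Objects

**Proof of Lemma 1.** A variable R holds a pair (i, s). Here s is the label of the current mark, and i names a bit D[i] that equals 1 if the mark is erased. Initially R names a special bit with value 1 that belongs to no process.

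Each process has two *announcement* variables, one for `link` and one for `get`. Let A = 2m be their total number. Each process owns 2A + 1 bits.

To `post(s)`, a process reads the next announcement variable in cyclic order. It chooses one of its own bits i that is neither among the last A bits it chose nor among the last A announcements it read. It then writes D[i] := 0, followed by R := (i, s).

To *protect*, a process reads r from R, writes the bit name of r to the relevant announcement variable, and reads r′ from R. It succeeds if r′ = r. It then protects the mark that is current at the second read, until it next changes that announcement.

The remaining operations are as follows.

- `link` protects. It attaches the caller to the protected mark on success, and to nothing on failure.
- `erase` writes 1 to the bit of the attached mark, and `wait` spins on that bit.
- `get` protects, and on failure returns the label in r′. On success it reads the mark's bit d and then reads r″ from R. If r″ ≠ r, it returns the label in r″. Otherwise it returns the label in r if d = 0, and ⊥ if d = 1.

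We claim that a mark's bit is not chosen again while the mark is current or protected. Let the mark come from its owner's k-th post. Posts k+1, …, k+A avoid its bit by the first rule, and after post k+1 the mark is no longer current.

A post numbered k′ > k+A avoids the announcements read by posts k′−A+1, …, k′. These reads cover every announcement variable. They all occur after post k+1 took effect, and hence after any successful protection of the mark. So if the mark is still protected, its bit is avoided. This proves the claim.

It follows that `erase` affects only the attached mark, and that every mark is live when posted. The operation `link` fails only if R changes during the call.

If `get` reads a pair different from r, then that pair was posted during the call, and its label was the value of the cell at that instant. Otherwise the claim shows that no post took effect between the second and third reads of R. The protected mark was then current when d was read, and the result is the value at that instant.

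Finally, the only writes to a protected bit are erasures, so `wait` makes at most two RMRs. ∎

For the tree, say that a visit *holds* a node from its post at that node until it invokes its closing operation.

**Lemma 11.** *While a visit with label s holds v, the value of v is s.*

*Proof.* We use induction on the height of v. A leaf is modified only by its own process, so the claim is clear there. Let x, with label s, hold an internal node v. Then x also holds a child of v.

Suppose y posts at v while x holds it. Then y holds a child of v too. If it is the same child, their labels agree by induction. Otherwise, consider whichever of x and y posted later at its own child. That visit then read the other child, obtained the other's label by induction, and continued climbing. So the labels agree in this case as well.

It remains to exclude erasures. Consider the first step that erases the current mark of v while x holds v. That mark was posted no earlier than x's post. The eraser called `get` on v and on its children after attaching to the mark, and hence while x held v. From v it obtained s, so its own label is s. From the child held by x it obtained s, by induction. It would therefore not have erased, a contradiction. ∎

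**Lemma 12.** *Suppose that at time τ₀ all cells have value ⊥ and no `Climb` is in progress. Suppose v has value s ≠ ⊥ at time τ > τ₀. Then some visit with label s, from a leaf in the subtree of v, began in (τ₀, τ] and has not finished the iteration of `Clean` for v at time τ.*

*Proof.* We use induction on the height of v. Let X be the set of visits with label s from the subtree of v that began in (τ₀, τ]. The current mark μ of v at time τ is live, so it was posted after τ₀, by a member of X.

Suppose every member of X has finished its iteration for v by time τ. Let x be the last to start that iteration, say at time σ. By time σ, all members of X have finished climbing and have finished their iterations for lower nodes. By induction, no child of v has value s at any time in [σ, τ].

Moreover, μ was posted before σ, so it is current and live throughout [σ, τ]. Hence x attaches to μ, obtains s from v, obtains s from no child, and erases μ by time τ. This is a contradiction. ∎

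**Proof of Lemma 2.** Properties I1 and D1 follow from Lemma 11 applied to the root.

*I2.* By Lemma 12, it suffices to show that all cells have value ⊥ at τ₀. Otherwise some node v has a live current mark μ while its parent u has value ⊥. The visit that posted μ has finished `Climb`, so it later posted at u. The current mark of u is therefore more recent than μ. Its eraser read v after attaching to it, at a time when μ was current and live. It would then not have erased, a contradiction.

*D2.* Let x have label s. Suppose it fails while holding u, because sib(u) has value s′ ∉ {⊥, s} at an instant σ. By Lemma 12, some visit y with label s′ from the subtree of sib(u) has begun, and has not finished `Clean`, at time σ.

If y's `Scan` returns true, then it read u after σ and obtained a value other than s. By Lemma 11, x had invoked `leave` by then.

*D3.* Let x have label s, and let u be a node on its path. Suppose x's `Scan` finds at sib(u) a live mark μ with label s′ ≠ s. Since x was admitted, its `Climb` found sib(u) to have a value in {⊥, s}, at an instant when x held u. So μ was posted after that instant, by a conflicting visit y, while x was engaged.

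If y is admitted, then it read u after posting μ and obtained a value other than s. By Lemma 11, x had invoked `leave` by then.

*Costs.* The step bound follows from Lemma 1. A cell with k leaves below it is used by at most 2k processes, so it needs O(k²) variables. The sum over the tree is O(N²). ∎

**Proof of Lemma 3.** The costs follow from Lemma 1. We check the five properties.

*I1.* While x is present, the current mark was posted no earlier than x's post. An eraser of this mark would have read C = 0 after attaching to it. This is impossible, because x is counted in C from before its post until it invokes `depart`.

*I2.* We first show that every visit begun before τ₀ has decremented C by τ₀. This is trivial if there is no such visit. Otherwise, all their increments precede the last post before τ₀, and the eraser of that mark afterwards read C = 0.

A live current mark at time τ was posted by a visit that began after τ₀. Suppose all visits that began in (τ₀, τ] have finished by τ. The last of them to decrement C then attached to this mark, read C = 0, and erased it. This is a contradiction.

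*D1–D3.* Since n < B and Σ₁ < B, the three fields of S can be decoded. For D1, the later of two conflicting visits that are present together sees the earlier one and is not admitted.

For D2, let y be a conflicting visit that is counted at x's addition. Then y's subtraction comes later, and it returns true only if x has already subtracted.

For D3, let y be a conflicting visit that is counted at x's subtraction. Since x was admitted, y's addition came after x's. So y saw x and is not admitted. ∎

### A.2 Basic Properties

**Lemma 13.** *(a) Every completed `Drain` contains an instant at which no passage is present in `Door`.*

*(b) In a fair execution with finitely many passages, every `Drain` returns.*

*Proof.* Only the holder of the i-th lock posts to `Bell[i]`. So the caller of `Drain(i)` attaches to its own mark, and that mark stays current during the call.

(a) Either the caller found `Door` empty, or some passage attached to this mark in line 8 and then found `Door` empty. In both cases I1 gives the required instant.

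(b) Suppose the caller waits forever. It found `Door` nonempty, so by I2 some passage was engaged in `Door` after the post. Doorways are bounded, so there is a last passage to finish line 7, and it does so after the post. In line 8 it attaches to the mark, finds `Door` empty by I2, and erases the mark. This is a contradiction. ∎

**Lemma 14.** *(a) Calls of `Place` by conflicting passages do not overlap.*

*(b) If x precedes y, then y does not start `Place` before x has finished it.*

*Proof.* (a) For two early passages this follows from D1. For two passages that are not early, it follows from mutual exclusion of `L1`.

Suppose x is early and y is not. Apply Lemma 13(a) to y's `Drain(1)` to get an instant ρ. Passage y is present in `Slow` from before ρ until after its `Place`. Passage x is present in `Door` throughout lines 2 and 3, so it executes these lines entirely before ρ or entirely after ρ.

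In the first case, x finishes `Place` before y starts it. In the second case, x finds `Slow` empty after ρ. By I1, y has then finished `Place`.

(b) This is clear if x is early. Otherwise, x has finished the doorway of `L1` before y begins, and x is present in `Slow` from before y begins until after its own `Place`. If y is early, apply I1 to y's test in line 2. If y is not early, use the FCFS property of `L1`. ∎

By Lemma 14(a), while a passage with session s is in `Place`, every write to `Tail` has session s. Induction on writes then shows that each write either repeats the current value, or increases the number by one and changes the session. Also, once a passage has joined a group, `Tail` keeps its value until that passage finishes `Place`. We use four consequences:

- The members of a group share a session, and consecutive groups conflict.
- Every created group has a member.
- All members of group g finish `Place` before group g+1 is created.
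- If x finishes `Place` before y starts it, then their group numbers satisfy g(x) ≤ g(y), with strict inequality if they conflict.

**Lemma 15.** *Let x be a member of group g.*

*(a) If x has passed line 20, then every member of every earlier group has begun its exit section.*

*(b) Until x begins its exit section, the number in `Tail` is less than g + N.*

*(c) From the creation of group g until x begins its exit section, no `arrive` on `G[g−1]` is in progress.*

By (c), the current mark of `G[g−1].out` is fixed during that period, and x attaches to it in line 20. We call it the *final mark* of group g−1. For g = 1 it is the initial mark.

*Proof.* We use induction on time. Assume that (a) has held so far.

Until x begins its exit section, no member of a later group passes line 20. So x and one member of each later group are active together, and they belong to distinct processes. This gives (b).

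The indicator `G[g−1]` is used by the groups congruent to g−1 modulo N+1. Those below g finished `Place` before group g was created. The next one is group g+N, which by (b) has not been created. This gives (c).

Now suppose x passes line 20. The final mark of group g−1 is then current and erased. By I1, all members of group g−1 have begun their exit sections. If g > 1, one of them passed line 20 earlier, and (a) for that member covers the remaining groups. ∎

### A.3 Witness Lemma

**Proof of Lemma 4.** (a) Passage x finishes `Slow.arrive` before it invokes `Door.depart`, and hence before τ_j. The j-th closer finds `Slow` empty after τ_j, while holding `L2`. By I1, x has invoked `Slow.depart` by then.

That call is made under `L2`. So x is either the j-th closer or an earlier holder of `L2`. In both cases it finished `Slow.depart` before τ_j.

(b) If j > 1, closer j−1 holds `L2` at time τ_{j−1}, and x finishes line 1 after that time. So x holds `L2` only after closer j−1. By the proof of (a), it holds `L2` no later than closer j, if that closer exists.

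`Gate` is modified only under `L2`. A mark is posted by the very first holder and by the first holder after each closer, and only the next closer erases it. Hence the mark to which x attaches in line 15 is erased exactly when era j ends. By that time x has completed line 17, so only the bounded release of `L2` and line 19 remain. ∎

**Proof of Lemma 5.** Among the tests made by passages of era j, consider the first to return false. Let a be the passage that makes it. By Lemma 4(b), no slow passage of era j enters the CS before era j ends. In particular, a does not. There are three cases.

*Case 1: the test is `Slow.empty`.* By I2, some passage y is engaged in `Slow` at an instant σ during the test. So y has already had a test return false.

Passage y finished line 1 before σ < τ_j, so its era is at most j. By Lemma 4(a), slow passages of earlier eras finished `Slow.depart` before τ_{j−1} < σ. Hence y has era j, which contradicts the choice of a. This case cannot occur.

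*Case 2: the test is `T.enter`.* Let b be the conflicting passage given by D2. At some instant during the test, a and b are both engaged in `T`, and so both are present in `Door`. Thus b has era j and has finished line 1. It suffices to show that b is not fast.

Suppose b is fast. Its `T.leave` returns true, so by D2, a had already invoked `T.leave`. Hence a had finished `Slow.arrive` in line 3.

Next, b finds `Slow` empty in line 4. By I1, a has invoked `Slow.depart` by then, so it has completed `Drain(1)`. This `Drain` began after a's `T.enter` and ended before b finished line 4. Passage b was present in `Door` throughout that period, which contradicts Lemma 13(a).

*Case 3: the test is `T.leave`.* The earlier tests of a returned true, so a is admitted and finished `Place` in line 3. Let b be the conflicting passage given by D3. As in Case 2, b has era j, and it finished line 1 before the test returned. If b is slow, we are done.

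If b is fast, then by D3 its `T.enter` returned after a invoked `T.leave`. So b started `Place` after a finished it, and g(b) > g(a). By Lemma 15(a), b enters the CS only after a begins its exit section, which is after era j ends. ∎

**Proof of Lemma 6.** The era of y is at least j, and eras end in order. So if y is slow, Lemma 4(b) applies.

Suppose y is fast. Its test in line 2 gives an instant ρ, after x's doorway, at which no passage is present in `Slow`. Passage x has invoked `Slow.depart` by time ρ, so it completed `Drain(1)` before ρ.

The witnesses of era j finished line 1 before x's doorway ended. By Lemma 13(a), both invoked `Door.depart` before x's `Drain(1)` ended. Each of them had by then either finished `Place` in line 3 or finished `Slow.arrive`. In the latter case it invoked `Slow.depart` by time ρ, and so had finished `Place`.

Thus both witnesses finished `Place` before y started it. They conflict, so they lie in different groups, and at least one of these groups is earlier than y's. By Lemma 15(a), y enters the CS only after that witness begins its exit section. By Lemma 5, this is after era j ends. ∎

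### A.4 Group Mutual Exclusion

**Proof of Theorem 7.** By Lemma 15(a), passages that are in the CS together belong to the same group, so they have the same session. This is P1.

Suppose x precedes y and they conflict. By Lemma 14(b), if y is placed then g(x) < g(y). Lemma 15(a) now gives P5. ∎

**Proof of Theorem 8.** The exit section is a single `depart`, which gives P3. For P2, fix a fair execution.

We first show that every era with a slow passage ends. Suppose era j has a slow passage x and never ends. By Lemma 6, no passage that begins after x's doorway enters the CS. The execution therefore has finitely many passages.

By Lemma 13(b), every `Drain` returns. So every holder of `L1` or `L2` starts to release it, and every slow passage gets through both locks.

Let z be the last holder of `L2`. When z executes line 17, every slow passage has finished `Slow.depart`. By I2, z is a closer. Now z holds `L2` no earlier than x does, and x holds it after the first j−1 closers. So there is a j-th closer and era j ends, a contradiction.

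By Lemma 4(b), every passage therefore reaches line 20. We show by induction on g that every member x of group g passes that line.

The earlier groups have finitely many members, and by induction they all complete their passages. While x waits, Lemma 15(b) shows that no later group uses `G[g−1]`. So if x waited forever, eventually no visit would be engaged in `G[g−1]`. By I2, the final mark of group g−1 would then be erased, and x would proceed. ∎

**Proof of Theorem 9.**

*P7.* Suppose that at time τ, x has finished its doorway, has not entered the CS, and precedes every active conflicting passage.

Suppose x is slow and its era has not ended by time τ. By Lemma 5, the witnesses of that era are active at τ, and both began before x finished its doorway. They conflict with each other, so at least one conflicts with x. This contradicts the assumption.

Hence x is fast or its era has ended. By Lemma 4(b), x is already a member of some group g, and it reaches line 20 within a bounded number of its own steps. It remains to show that the final mark of group g−1 is erased at time τ. This is clear for g = 1, so let g > 1.

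Let σ be the instant just after group g−1 is created. We claim that at time σ, the value of `G[g−1].out` is ⊥ and no `arrive` on `G[g−1]` is in progress. This is immediate if no earlier group used that indicator.

Otherwise its previous user is group r = g−N−2, whose members finished `Place` before group r+1 was created. At time σ, the number in `Tail` is (r+1)+N. By Lemma 15(b), the members of group r+1 have begun their exit sections. So they have seen the final mark of group r erased, and no mark has been posted there since. This proves the claim.

Now suppose the final mark of group g−1 is live at time τ. Apply I2 with σ as the starting time. Some visit to `G[g−1]` that began after σ is engaged at τ. By Lemma 15(b), it belongs to a member y of group g−1.

Then y is active and conflicts with x. Since g(y) < g(x), Lemma 14(b) shows that x does not precede y. This contradicts the assumption.

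*P4.* The passage finishes its doorway within a bounded number of steps. No conflicting passage is active after that, so P7 applies.

*P6.* Suppose x precedes y, they have the same session, and y enters the CS while x is still in its entry section. By Lemma 6, x is fast or its era has ended. So x reaches line 20 within a bounded number of its own steps.

Lemma 14(b) gives g(x) ≤ g(y), and Lemma 15(a) rules out strict inequality. Thus x and y wait for the same final mark in line 20, and y has already seen it erased. ∎
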